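\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{{\bf E}}
\newcommand{\law}{\overset{{\rm in\,law}}{=}}

\begin{document}
\title{On Barnes Beta Distributions of Type $(M,M-1)$\\ and Their Gamma Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of Ostrovsky's existence and structure theorem for Barnes beta distributions on $(0,\infty).$ Each of these distributions is constructed as a power of a gamma variable times an independent bounded variable. The proof starts from the definition of the multiple gamma function and uses neither Bernoulli polynomials nor the structure theory of infinitely divisible laws. The asymptotics, moment determinacy criterion, and infinite factorizations are derived by the same method.
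\end{abstract}

\section{Introduction}
\noindent
This paper simplifies the construction of the Barnes beta distributions $\beta_{M,M-1}(a,b),$ which is the main result of Ostrovsky \cite{O16}. The Mellin transform of a Barnes beta distribution is an alternating product of multiple gamma functions. For type $(2,1)$ it reads
\begin{equation}
\E\bigl[\beta_{2,1}(a,b)^q\bigr]=
\frac{\Gamma_2(q+b_0\,|\,a)\,\Gamma_2(b_0+b_1\,|\,a)}{\Gamma_2(b_0\,|\,a)\,\Gamma_2(q+b_0+b_1\,|\,a)}.
\end{equation}
This type occurs in the theory of stable processes \cite{KuzPar}, \cite{LetSim}. The types $(M,N)$ with $M\leq N$ live on $(0,1]$ and were constructed in \cite{O13}. The whole family and its applications to the Selberg and Morris integrals are surveyed in \cite{O18}.

Theorem 3.1 of \cite{O16} states that $\beta_{M,M-1}(a,b)$ exists for every $M\geq1$ and that its logarithm is infinitely divisible and absolutely continuous on $\mathbb{R}.$ It also gives the L\'evy-Khinchine decomposition, functional equation, moments, and scaling law. The proof in \cite{O16} is the only one for general $M$ that we know of. It starts from Ruijsenaars' Malmst\'en-type formula for $\log\Gamma_M,$ which contains $M+1$ multiple Bernoulli polynomials as counterterms, and computes their alternating sums in a separate lemma. It then calls on the L\'evy-Khinchine theorem, two theorems on the density and support of infinitely divisible laws, and the scaling formula for $\Gamma_M.$

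Our contribution is to replace all of these ingredients with two observations. First, if the alternating sum is taken on the Barnes zeta function \emph{before} analytic continuation, then its integral kernel $K(t)$ has only a simple pole $c/t,$ whatever $M$ is. One subtraction performs the continuation, and Bernoulli polynomials never arise. Second, the inequality $xe^{-x}\leq1-e^{-x}\leq x$ shows that $K$ dominates the kernel of a single Euler gamma function with the same pole. Together they give the construction
\begin{equation}
\beta_{M,M-1}(a,b)\law (G/c)^c\,e^{-T},
\end{equation}
where $G$ is a gamma variable and $T\geq0$ is an independent Poisson sum.

We also prove the two companion results, Theorems 3.2 and 3.3 of \cite{O16}. The asymptotics now come from the ordinary Stirling formula, with a better error term. Moment indeterminacy for $c>2$ is inferred in \cite{O16} from the fact that the moments grow like those of a generalized gamma law. Fast growth alone does not imply indeterminacy, so this step needs a further argument. The gamma factor supplies one by producing a second law with the same moments.

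Several of our ideas have precedents. The continuation of a Mellin integral by subtraction is classical and underlies Ruijsenaars' formula \cite{Ruij}. Attaching one zeta function to a whole combination of multiple gamma functions is the viewpoint of Kurokawa and Ochiai \cite{KO}. For $M=2,$ Letemplier and Simon \cite{LetSim} constructed the distribution as a renormalized infinite product of beta variables, and their Proposition 1 yields gamma factors for certain parameters. The closest precedent for our second observation is due to Simon \cite{Simon}, who compared L\'evy densities to split a power of an exponential variable off the law with moments $(n!)^u,$ $u<1.$ The passage of indeterminacy from a factor to a product appears in Berg and Dur\'an \cite{BD}, and the sine perturbation that we use goes back to Stieltjes \cite{Stieltjes}.

The paper is organized as follows. Section 2 contains the definitions and the classical facts that we quote. Section 3 states the theorems, and Section 4 proves them. Section 5 is a summary.

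\section{A Review of Multiple Gamma Functions and Poisson Sums}
\noindent
Let $M\geq0$ and let $a=(a_1,\cdots,a_M)$ have positive entries. The Barnes zeta function is
\begin{equation}\label{zeta}
\zeta_M(s,w\,|\,a)\triangleq\frac{1}{\Gamma(s)}\int_0^\infty\frac{t^{s-1}e^{-wt}}{\prod_{i=1}^M(1-e^{-a_it})}\,dt,
\qquad \Re(s)>M,\ \Re(w)>0.
\end{equation}
It continues meromorphically in $s$ and is regular at $s=0.$ The multiple gamma function in Ruijsenaars' normalization \cite{Ruij}, which is the one used in \cite{O13} and \cite{O16}, is defined by
\begin{equation}\label{gammadef}
\log\Gamma_M(w\,|\,a)\triangleq\partial_s\zeta_M(s,w\,|\,a)\big|_{s=0}
\end{equation}
and extends holomorphically to $w\in\mathbb{C}-(-\infty,0].$ The first two cases are
\begin{equation}\label{lerch}
\Gamma_0(w)=\frac1w,\qquad \Gamma_1(w\,|\,a)=\frac{a^{w/a-1/2}}{\sqrt{2\pi}}\,\Gamma(w/a),
\end{equation}
the second being Lerch's formula for the Hurwitz zeta function. For $M\geq2$ we use nothing beyond the definition.

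Let $b=(b_0,b_1,\cdots,b_N)$ have positive entries. For a function $h$ put
\begin{equation}
(\mathcal{S}_Nh)(q\,|\,b)\triangleq\sum_{J\subseteq\{1,\cdots,N\}}(-1)^{|J|}\,h(q+b_J),
\qquad b_J\triangleq b_0+\sum_{j\in J}b_j.
\end{equation}
Following \cite{O13}, define $\eta_{M,N}$ for $q\in\mathbb{C}-(-\infty,-b_0]$ by
\begin{equation}\label{eta}
\log\eta_{M,N}(q\,|\,a,b)\triangleq(\mathcal{S}_N\log\Gamma_M)(q\,|\,a,b)-(\mathcal{S}_N\log\Gamma_M)(0\,|\,a,b).
\end{equation}
We always assume $N\geq M-1,$ and attach to $(a,b)$ the kernel and the constant
\begin{equation}\label{kernel}
K(t)\triangleq e^{-b_0t}\,\frac{\prod_{j=1}^N(1-e^{-b_jt})}{\prod_{i=1}^M(1-e^{-a_it})},
\qquad
c\triangleq\begin{cases}\prod_{j=1}^{M-1}b_j\big/\prod_{i=1}^Ma_i,& N=M-1,\\ 0,& N\geq M.\end{cases}
\end{equation}
Thus $K(t)=c/t+O(1)$ as $t\to0$ and $K(t)=O(e^{-b_0t})$ as $t\to\infty.$

The only probabilistic input to the main theorem is Campbell's formula, see Section 3.2 of \cite{Kingman}. Let $R$ be a measurable function with $0\leq R(t)\leq Ce^{-b_0t},$ and let $T_R$ be the sum of the points of a Poisson process on $(0,\infty)$ with intensity $R(t)\,dt/t.$ Then $T_R$ is a.s. finite and
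\begin{equation}\label{campbell}
\E\bigl[e^{-qT_R}\bigr]=\exp\Bigl(\int_0^\infty(e^{-qt}-1)\,R(t)\,\frac{dt}{t}\Bigr),\qquad\Re(q)>-b_0.
\end{equation}

The companion theorems also use Stirling's formula, L\'evy's continuity theorem, and Carleman's criterion. The last says that a law on $[0,\infty)$ is the only such law with its moments $m_n$ if $\sum_n m_n^{-1/(2n)}=\infty,$ see \cite{Lin}.

\section{Barnes Beta Distributions on $(0,\infty)$}
\noindent
In this section $M\geq1$ and $N=M-1,$ so that $c>0.$ We write $\hat a_i$ for $a$ with $a_i$ deleted and set
\begin{equation}\label{K0}
|b|\triangleq\sum_{j=0}^{M-1}b_j,\qquad
\alpha\triangleq1+c|b|,\qquad
K_0(t)\triangleq\frac{e^{-|b|t}}{e^{t/c}-1}=\frac{e^{-\alpha t/c}}{1-e^{-t/c}}.
\end{equation}
Let $G$ have the gamma density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ on $(0,\infty).$ The three theorems below contain the theorems with the same numbers in \cite{O16}. The main additions are \eqref{factor} and the sharper form of \eqref{asym}.

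\begin{theorem}[Existence and Structure]\label{main}
The function $R\triangleq K-K_0$ satisfies $0\leq R(t)\leq Ce^{-b_0t}.$ With $T_R$ independent of $G,$ the positive random variable
\begin{equation}\label{factor}
\beta_{M,M-1}(a,b)\triangleq(G/c)^c\,e^{-T_R}
\end{equation}
has the Mellin transform
\begin{equation}\label{mellin}
\E\bigl[\beta_{M,M-1}(a,b)^q\bigr]=\eta_{M,M-1}(q\,|\,a,b),\qquad\Re(q)>-b_0.
\end{equation}
The variable $\log\beta_{M,M-1}(a,b)$ is infinitely divisible and has a strictly positive density on $\mathbb{R}.$ For $\Re(q)>-b_0$ its L\'evy-Khinchine decomposition is
\begin{equation}\label{LK}
\log\eta_{M,M-1}(q\,|\,a,b)=\int_0^\infty(e^{-qt}-1+qt)\,K(t)\,\frac{dt}{t}
+q\int_0^\infty\Bigl[\frac{ce^{-t}}{t}-K(t)\Bigr]dt,
\end{equation}
and for $i=1\cdots M$ one has the functional equation
\begin{equation}\label{feq}
\eta_{M,M-1}(q+a_i\,|\,a,b)=\eta_{M,M-1}(q\,|\,a,b)\,\exp\bigl(-(\mathcal{S}_{M-1}\log\Gamma_{M-1})(q\,|\,\hat a_i,b)\bigr).
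\end{equation}
If $a_i=1$ and $k\in\mathbb{N},$ then
\begin{align}
\E\bigl[\beta_{M,M-1}(a,b)^{k}\bigr]&=\exp\Bigl(-\sum_{l=0}^{k-1}(\mathcal{S}_{M-1}\log\Gamma_{M-1})(l\,|\,\hat a_i,b)\Bigr),\label{pos}\\
\E\bigl[\beta_{M,M-1}(a,b)^{-k}\bigr]&=\exp\Bigl(\sum_{l=1}^{k}(\mathcal{S}_{M-1}\log\Gamma_{M-1})(-l\,|\,\hat a_i,b)\Bigr),\quad k<b_0.\label{neg}
\end{align}
For every $\kappa>0,$
\begin{equation}\label{scaling}
\beta^\kappa_{M,M-1}(\kappa a,\kappa b)\law\kappa^c\,\beta_{M,M-1}(a,b).
\end{equation}
\end{theorem}

For example, if $M=1,$ then $R(t)=e^{-b_0t}$ and $T_R$ is exponential with rate $b_0.$ In this case \eqref{factor} is the familiar fact that a gamma variable of shape $x=b_0/a_1$ is the product of one of shape $x+1$ and $U^{1/x},$ where $U$ is independent and uniform on $(0,1).$

\begin{theorem}[Asymptotics and Moment Problem]\label{moments}
Let $0<\delta<\pi.$ Uniformly in $|\arg(q)|\leq\pi-\delta,$
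\begin{equation}\label{asym}
\log\eta_{M,M-1}(q\,|\,a,b)=cq\log q-cq+O(\log|q|),\qquad q\to\infty.
\end{equation}
The law of $\beta_{M,M-1}(a,b)$ is determined by its moments among laws on $[0,\infty)$ if and only if $c\leq2.$
\end{theorem}

The last theorem concerns ratios. Fix $\bar b_0>0$ and let $\bar b\triangleq(\bar b_0,b_1,\cdots,b_{M-1}).$ With independent factors, the variable
\begin{equation}
\beta_{M,M-1}(a,b,\bar b)\triangleq\beta_{M,M-1}(a,b)\,\beta^{-1}_{M,M-1}(a,\bar b)
\end{equation}
has the Mellin transform $\eta_{M,M-1}(q\,|\,a,b,\bar b)\triangleq\eta_{M,M-1}(q\,|\,a,b)\,\eta_{M,M-1}(-q\,|\,a,\bar b).$ We write $b[x]$ for $b$ with $b_0$ replaced by $b_0+x.$ For $N\geq M$ we write $\beta_{M,N}$ for the law with Mellin transform $\eta_{M,N},$ whose existence is also proved in Section 4.

\begin{theorem}[Factorizations]\label{products}
Let $-b_0<\Re(q)<\bar b_0,$ $i=1\cdots M,$ and $\Omega\triangleq n_1a_1+\cdots+n_Ma_M.$ Then
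\begin{align}
\eta_{M,M-1}(q\,|\,a,b,\bar b)
&=\prod_{k=0}^\infty\frac{\eta_{M-1,M-1}(q+ka_i\,|\,\hat a_i,b)}{\eta_{M-1,M-1}(ka_i\,|\,\hat a_i,b)}\,
\frac{\eta_{M-1,M-1}(-q+ka_i\,|\,\hat a_i,\bar b)}{\eta_{M-1,M-1}(ka_i\,|\,\hat a_i,\bar b)}\label{shintani}\\
&=\prod_{n_1,\cdots,n_M=0}^\infty\Biggl[\,\prod_{J\subseteq\{1,\cdots,M-1\}}
\Bigl(\frac{b_J+\Omega}{q+b_J+\Omega}\;\frac{\bar b_J+\Omega}{-q+\bar b_J+\Omega}\Bigr)^{(-1)^{|J|}}\Biggr].\label{barnes}
\end{align}
With independent factors and convergence in law,
\begin{equation}\label{probprod}
\beta_{M,M-1}(a,b,\bar b)\law\prod_{k=0}^\infty\frac{\beta_{M-1,M-1}(\hat a_i,b[ka_i])}{\beta_{M-1,M-1}(\hat a_i,\bar b[ka_i])}
\law\prod_{n_1,\cdots,n_M=0}^\infty\frac{\beta_{0,M-1}(b[\Omega])}{\beta_{0,M-1}(\bar b[\Omega])}.
\end{equation}
For every $\kappa>0,$ $\beta^\kappa_{M,M-1}(\kappa a,\kappa b,\kappa\bar b)$ has the same law as $\beta_{M,M-1}(a,b,\bar b).$
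\end{theorem}

\section{Proofs}
\noindent
We first apply the alternating sum to the zeta function, acting on the variable $w.$ Put
\begin{equation}
Z(s,q\,|\,a,b)\triangleq\sum_{J\subseteq\{1,\cdots,N\}}(-1)^{|J|}\bigl[\zeta_M(s,q+b_J\,|\,a)-\zeta_M(s,b_J\,|\,a)\bigr].
\end{equation}
By \eqref{gammadef} and \eqref{eta}, $\log\eta_{M,N}(q\,|\,a,b)=\partial_sZ(0,q\,|\,a,b).$

\begin{lemma}[Integral representation]\label{lemma}
Let $N\geq M-1$ and $\Re(q)>-b_0.$ Then $Z(0,q\,|\,a,b)=-cq$ and
\begin{equation}\label{key}
\log\eta_{M,N}(q\,|\,a,b)=\int_0^\infty\bigl[(e^{-qt}-1)K(t)+cq\,e^{-t}\bigr]\frac{dt}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_J(-1)^{|J|}e^{-b_Jt}=e^{-b_0t}\prod_{j=1}^N(1-e^{-b_jt}),$ the definition \eqref{zeta} gives, for $\Re(s)>M,$
\begin{align*}
Z(s,q\,|\,a,b)&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(e^{-qt}-1)K(t)\,dt\\
&=-cq+\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\bigl[(e^{-qt}-1)K(t)+cq\,e^{-t}\bigr]dt.
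\end{align*}
The bracket is $O(t)$ at zero and decays exponentially at infinity. The last line is therefore holomorphic for $\Re(s)>-1$ and equals $Z$ there. Both claims follow from $1/\Gamma(s)=s+O(s^2).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Use $1-e^{-x}\geq xe^{-x}$ in the numerator of $K,$ $1-e^{-x}\leq x$ in its denominator, and then $t/c\leq e^{t/c}-1.$ This gives
\begin{equation}\label{compare}
K(t)\geq\frac ct\,e^{-|b|t}\geq K_0(t),\qquad t>0.
\end{equation}
So $0\leq R\leq K.$ Both kernels are $c/t+O(1)$ at zero, so $R$ is bounded there, and hence $R(t)\leq Ce^{-b_0t}.$

Now $K_0$ is the kernel of type $(1,0)$ with parameters $1/c$ and $\alpha/c>b_0,$ and its constant in \eqref{kernel} is again $c.$ By \eqref{lerch},
\[
\eta_{1,0}(q\,|\,1/c,\alpha/c)=c^{-cq}\,\frac{\Gamma(\alpha+cq)}{\Gamma(\alpha)}=\E\bigl[(G/c)^{cq}\bigr].
\]
Subtract \eqref{key} for $K_0$ from \eqref{key} for $K.$ The terms $cq\,e^{-t}$ cancel, leaving
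\begin{equation}\label{split}
\log\eta_{M,M-1}(q\,|\,a,b)=\log\frac{\Gamma(\alpha+cq)}{c^{cq}\,\Gamma(\alpha)}+\int_0^\infty(e^{-qt}-1)\,R(t)\,\frac{dt}{t}.
\end{equation}
By \eqref{campbell}, this is \eqref{mellin}.

\emph{Structure.} The variable $c\log(G/c)$ has a strictly positive density $p$ on $\mathbb{R},$ so $\log\beta_{M,M-1}(a,b)$ has the strictly positive density $x\mapsto\E[p(x+T_R)].$ Next, replace $(K,c)$ by $(K/n,c/n)$ throughout, including in \eqref{K0}. The inequalities \eqref{compare} persist, and the integral in \eqref{key} is divided by $n.$ The construction above thus yields a positive variable with Mellin transform $\exp(\frac1n\log\eta_{M,M-1})$ for each $n\geq1,$ which proves infinite divisibility. Adding and subtracting $qtK(t)$ inside the bracket in \eqref{key} gives \eqref{LK}. Both integrals converge at zero because $K(t)=c/t+O(1).$

\emph{Functional equation and scaling.} Directly from \eqref{zeta},
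\begin{gather*}
\zeta_M(s,w+a_i\,|\,a)=\zeta_M(s,w\,|\,a)-\zeta_{M-1}(s,w\,|\,\hat a_i),\\
Z(s,\kappa q\,|\,\kappa a,\kappa b)=\kappa^{-s}Z(s,q\,|\,a,b).
\end{gather*}
Differentiating the first identity at $s=0$ and applying $\mathcal{S}_{M-1}$ gives \eqref{feq}. Iterating \eqref{feq} from $\eta_{M,M-1}(0\,|\,a,b)=1$ gives \eqref{pos} and \eqref{neg}. Differentiating the second identity at $s=0,$ where $Z=-cq,$ gives
\[
\log\eta_{M,M-1}(\kappa q\,|\,\kappa a,\kappa b)=\log\eta_{M,M-1}(q\,|\,a,b)+cq\log\kappa,
\]
which is \eqref{scaling}.
\end{proof}

This completes the proof of the main theorem. We turn to its two companions.

\begin{proof}[Proof of Theorem \ref{moments}]
By Stirling's formula, the first term on the right of \eqref{split} is $cq\log q-cq+O(\log|q|)$ in the given sector. It remains to continue and bound the integral. The function $R$ is holomorphic for $\Re(t)>0$ and has a removable singularity at zero. By its explicit form, $|R(t)|\leq C_\delta\,e^{-b_0\Re(t)}$ for $|\arg(t)|\leq(\pi-\delta)/2.$

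For $q>0$ and $|\theta|\leq(\pi-\delta)/2,$ Cauchy's theorem lets us move the integral in \eqref{split} to the ray $\arg(t)=-\theta.$ The new integral is holomorphic in the half-plane $|\arg(q)-\theta|<\pi/2,$ which contains the positive axis, so \eqref{split} holds in that half-plane with this ray. Given $q$ in the sector, take $\theta=\arg(q)/2.$ Then $\Re(qt)\geq0$ on the ray, so $|e^{-qt}-1|\leq\min(2,|qt|),$ and the modulus of the integral is at most
\[
C_\delta\int_0^\infty\min(2,|q|r)\,e^{-b_0r\sin(\delta/2)}\,\frac{dr}{r}=O(\log|q|).
\]
This proves \eqref{asym}. In particular, the moments satisfy $m_n^{-1/(2n)}\sim(e/n)^{c/2},$ and Carleman's criterion gives determinacy for $c\leq2.$

Let $c>2$ and $\varphi\triangleq\pi/c<\pi/2.$ For $r\geq0,$ Euler's integral gives
\[
\E\bigl[G^re^{iG\tan\varphi}\bigr]=\E[G^r]\,(1-i\tan\varphi)^{-\alpha-r}
=\E[G^r]\,(\cos\varphi)^{\alpha+r}e^{i(\alpha+r)\varphi}.
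\]
Set $r=cq,$ multiply by $e^{-i\alpha\varphi},$ and take imaginary parts. With $W\triangleq1+\sin(G\tan\varphi-\alpha\varphi)\geq0,$ the independence of $G$ and $T_R$ in \eqref{factor} yields
\begin{equation}
\E\bigl[W\beta_{M,M-1}(a,b)^q\bigr]=\eta_{M,M-1}(q\,|\,a,b)\,\bigl[1+(\cos\varphi)^{\alpha+cq}\sin(\pi q)\bigr],\qquad q\geq0.
\end{equation}
Taking $q=0$ shows that $W\,d{\bf P}$ is a probability measure. Under it, the variable \eqref{factor} has the same integer moments as under ${\bf P}$ but a different moment of order $1/2.$ Hence the moment problem is indeterminate.
\end{proof}

\begin{remark}[Types with $N\geq M$]
Here $c=0$ and $0\leq K(t)\leq Ce^{-b_0t},$ so \eqref{key} and \eqref{campbell} show that $\beta_{M,N}(a,b)\triangleq e^{-T_K}$ has the Mellin transform $\eta_{M,N}.$ This is all that the next proof needs.

The rest of the structure theorem of \cite{O13}, quoted as Theorem 2.2 in \cite{O16}, follows as well. Replacing $K$ by $K/n$ gives infinite divisibility. If $N>M,$ then $K(t)=O(t),$ so $\lambda\triangleq\int_0^\infty K(t)\,dt/t$ is finite and $T_K$ is compound Poisson with ${\bf P}[T_K=0]=e^{-\lambda}.$ Differentiating $\Gamma(s)^{-1}\int_0^\infty t^{s-1}K(t)\,dt$ at $s=0$ gives $\lambda=(\mathcal{S}_N\log\Gamma_M)(0\,|\,a,b).$ If $N=M,$ then $\lambda=\infty,$ so the probability of a point in $(\varepsilon,\infty)$ tends to one as $\varepsilon\to0.$ Conditionally on this event $T_K$ has a density, and hence $T_K$ is absolutely continuous.
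\end{remark}

\begin{proof}[Proof of Theorem \ref{products}]
Add \eqref{key} for $(q,b)$ to \eqref{key} for $(-q,\bar b).$ The terms $\pm cq\,e^{-t}$ cancel. Expanding the denominator of $K$ in geometric series, we obtain
\begin{gather*}
\log\eta_{M,M-1}(q\,|\,a,b,\bar b)=\int_0^\infty\sum_{n_1,\cdots,n_M=0}^\infty e^{-\Omega t}H(t)\,\frac{dt}{t},\\
H(t)\triangleq\bigl[(e^{-qt}-1)e^{-b_0t}+(e^{qt}-1)e^{-\bar b_0t}\bigr]\prod_{j=1}^{M-1}(1-e^{-b_jt}).
\end{gather*}
At zero the bracket is $O(t^2),$ so $H(t)=O(t^{M+1}),$ while $\sum e^{-\Omega t}=O(t^{-M}).$ At infinity $H$ decays exponentially and the sum is bounded. By Fubini's theorem, we may integrate term by term and group the terms in any way.

By \eqref{key} with $c=0,$ a single term integrates to
\[
\log\eta_{0,M-1}(q\,|\,b[\Omega])+\log\eta_{0,M-1}(-q\,|\,\bar b[\Omega]),
\]
and the group of terms with $n_i=k$ integrates to
\[
\log\eta_{M-1,M-1}(q\,|\,\hat a_i,b[ka_i])+\log\eta_{M-1,M-1}(-q\,|\,\hat a_i,\bar b[ka_i]).
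\]
The first expression gives \eqref{barnes}, since $\Gamma_0(w)=1/w.$ The second gives \eqref{shintani}, since \eqref{eta} implies $\eta(q\,|\,a,b[x])=\eta(q+x\,|\,a,b)/\eta(x\,|\,a,b)$ for every type. For imaginary $q,$ the exponentials of these expressions are the characteristic functions of the logarithms of the factors in \eqref{probprod}, so \eqref{probprod} follows from L\'evy's continuity theorem. Finally, the factor $\kappa^c$ in \eqref{scaling} is the same for $b$ and $\bar b$ and cancels in the ratio.
\end{proof}

\section{Conclusion and Open Questions}
\noindent
We derived the theory of $\beta_{M,M-1}(a,b)$ from the identity \eqref{key} and the inequality \eqref{compare}. They exhibit the distribution as a gamma power times an independent bounded variable, and the gamma power accounts for the positive density, the growth of the moments, and the threshold $c=2.$ The proofs apply equally to $(uK,uc)$ for any $u>0.$ Hence the law with Mellin transform $\exp(u\log\eta_{M,M-1})$ is determinate exactly when $uc\leq2.$ For $M=1$ and $a_1=b_0=1$ this is Berg's theorem \cite{Berg} on the sequence $(n!)^u.$

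We chose the shape $\alpha=1+c|b|$ to make \eqref{compare} immediate. Any factorization with an independent factor $G^c$ requires $\alpha\geq cb_0,$ because the moments of all orders $q>-b_0$ are finite, and this bound is attained for $M=1.$ We do not know the smallest admissible shape in general.

\end{document}
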